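\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{problem*}{Problem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\amb}{amb}
\DeclareMathOperator{\cl}{cl}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\cNP}{\mathsf{NP}}

\title{Exponential Hardness of Cell Selection in Individualization-Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Individualization-refinement is the backtracking method behind practical graph isomorphism solvers. The size of its search tree depends on the cell selector, which decides where to branch.

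There are graphs that defeat one particular selector [Miyazaki, 1997] and graphs that defeat all selectors at once [Neuen, Schweitzer, STOC 2018]. Neither result tells us whether some selector is always competitive with the best selector for the given input.

We answer this question in the negative. For every fixed $k$, it is $\cNP$-hard to distinguish $N$-vertex graphs on which some selector prunes the search tree to a single path from graphs on which every selector leaves $2^{\Omega(N)}$ nodes. This holds even if the solver may use the $k$-dimensional Weisfeiler-Leman algorithm and knows all automorphisms. Unless $\cP=\cNP$, every polynomial-time selector is therefore worse than the optimum by a factor of $2^{\Omega(N)}$ on some graphs.

For selectors that only see the outcome of color refinement, we prove the same gap unconditionally and regardless of their running time.
\end{abstract}

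\section{Introduction}
Individualization-refinement (IR) is the framework in which practical tools for graph isomorphism, automorphism groups and canonical labeling operate, among them \textsc{nauty}, \textsc{Traces} and \textsc{bliss}~\cite{MP,JK}. An IR solver first refines the vertex coloring of its input, usually by color refinement. If some color class, or \emph{cell}, still has several vertices, the solver picks such a cell and branches over its vertices. In each branch it gives the chosen vertex a unique color and refines again. The resulting search tree is pruned with invariants and automorphisms, and the size of what remains determines the running time.

Competitive solvers largely agree on the refinement and on the invariants. They disagree on the \emph{cell selector}, the rule that picks the cell~\cite{ABS}. Taking the first cell, the first smallest cell and a large cell have all been recommended, on the basis of intuition and experiments~\cite[Section~3.2]{MP}.

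Theory shows that this choice can be decisive. Miyazaki~\cite{Miyazaki} constructed graphs on which \textsc{nauty} takes exponential time although another selector solves them in polynomial time. Neuen and Schweitzer~\cite{NS} then constructed graphs on which every selector is exponential, as long as the components of the solver are no stronger than the $k$-dimensional Weisfeiler-Leman algorithm ($k$-WL) for a fixed~$k$.

These results leave the comparison between selectors open. Miyazaki's graphs are repaired by changing the rule, and on the graphs of Neuen and Schweitzer there is no good rule to be found. It is consistent with both that one well-designed selector finds a small search tree whenever one exists. Tree-like resolution, a close relative of IR, does admit such a strategy up to a quasipolynomial overhead~\cite{BP}. To the best of our knowledge, no positive or negative result of this kind was known for IR.

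\textbf{Contribution.} We show that there is no such selector. It fails to exist already for the easiest graphs, those for which some list of cells avoids all backtracking. We consider (1)~selectors with limited information and (2)~selectors with limited time.

For (1), we allow arbitrary computations on the information that color refinement provides. We prove that every such selector produces $2^{\Omega(N)}$ nodes on some $N$-vertex graphs that can be solved without backtracking (Theorem~\ref{thm:online}).

For (2), we prove that it is $\cNP$-hard to distinguish graphs that can be solved without backtracking from graphs on which all selectors produce $2^{\Omega(N)}$ nodes, even with $k$-WL and perfect automorphism pruning (Theorem~\ref{thm:hard}). Unless $\cP=\cNP$, any polynomial-time method for choosing the vertices to individualize thus loses a factor of $2^{\Omega(N)}$, whatever it computes about the graph (Corollary~\ref{cor:solvers}). Our graphs have bounded degree and bounded color classes, and for such graphs the gap cannot exceed $2^{O(N)}$. Their automorphism groups are easy to compute, so choosing cells well is much harder than the problem the solver is meant to solve.

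We work in the model of~\cite{NS}, in which a solver treats nodes alike if $k$-WL cannot tell them apart. We make no claim about extensions such as component recursion, or about selectors that learn from previously explored branches.

\textbf{Techniques and related work.} Our graphs encode linear systems by means of the gadgets of Cai, F\"urer and Immerman~\cite{CFI}, as do the multipedes of~\cite{GS,NS}. For (1), we hide whether a gadget passes on a split, which is the technique behind the concealer gadgets of Anders, Schweitzer and Wetzels~\cite{ASW} (see also~\cite{ABS}). For (2), we need one-way gadgets that withstand $k$-WL. Gadgets with this purpose go back to Grohe~\cite{Grohe}, and we give a linear-algebraic version. The main new idea is to treat automorphisms as a budget. An individualization is free as long as it uses up a symmetry, and spending the symmetries well amounts to solving a label cover instance.

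Arvind et al.~\cite{AFKKR} showed that minimizing the \emph{number} of individualizations is $\mathsf{W[P]}$-complete. That number is the depth of the tree and does not determine its size after pruning. In spirit, Theorem~\ref{thm:hard} is closer to the $\cNP$-hardness of automating resolution~\cite{AM}, though the proofs are unrelated.

\section{Individualization-Refinement}
Graphs are finite, simple and vertex-colored, and automorphisms preserve colors. The number of vertices is denoted by~$N$. For a sequence $\nu=(v_1,\dots,v_d)$ of vertices, $(G,\nu)$ is the graph in which $v_i$ carries the additional label~$i$. We write $(G,\nu)\equiv_k(H,\mu)$ if $k$-WL does not distinguish the two graphs. For $k=1$ this algorithm is color refinement. We call $\nu$ a \emph{$k$-base} if $k$-WL gives all vertices of $(G,\nu)$ distinct colors.

We use two standard criteria for equivalence. A partition refining the coloring is \emph{equitable} if vertices in the same class have equally many neighbors in every class. Two graphs are $\equiv_1$-equivalent if they have equitable partitions whose classes correspond in color, size and neighbor counts.

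The second criterion is the bijective game with $k+1$ pairs of pebbles~\cite{CFI,Hella}. In each round Spoiler lifts a pair, Duplicator chooses a bijection~$f$ between the vertex sets, and Spoiler places the pair on some $(u,f(u))$. Duplicator wins if the pebbles always form a partial isomorphism. If she wins from the empty board, then the graphs are $\equiv_k$-equivalent. If she wins from a single pair $(u,u')$, then $u$ and $u'$ receive the same $k$-WL color.

\subsection{Search Trees}
A \emph{solver} assigns to each $(G,\nu)$ an \emph{invariant} and a \emph{target cell}. The target cell is either empty or a non-singleton subset of a color class of $(G,\nu)$. The \emph{search tree} of $G$ has the empty sequence as its root, and the children of $\nu$ are the sequences $\nu v$ with $v$ in the target cell of~$\nu$. Following~\cite{NS}, we call the solver \emph{$k$-realizable} if
\begin{itemize}
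\item the invariant depends only on the $\equiv_k$-class of $(G,\nu)$,
\item whether $v$ lies in the target cell depends only on this class and on the $k$-WL color of $v$ in $(G,\nu)$, and
\item every leaf is a $k$-base.
\end{itemize}
As observed in~\cite{NS}, the refinements, selectors and invariants used in practice are $k$-realizable for small~$k$.

A solver compares nodes with a \emph{reference leaf}. To compute automorphisms, one usually takes the \emph{first leaf}, reached by always choosing the vertex with the smallest number. For canonical labeling one takes a \emph{minimal leaf}, whose sequence of invariants is lexicographically smallest. Invariant pruning may discard a node whose sequence of invariants departs from that of the reference leaf. Automorphism pruning may discard all but one node from each orbit of $\Aut(G)$. We grant the solver both kinds of pruning in full and for free.

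\subsection{Cost Model}
The nodes that survive both kinds of pruning can be counted without referring to a solver. The \emph{ambiguity} $\amb_k(G,\nu)$ is the number of orbits of $\Aut(G)$ on the set
\[
\{\mu \mid (G,\mu)\equiv_k(G,\nu)\}.
\]
The \emph{$k$-width} of $\nu$ is the largest ambiguity of a prefix of~$\nu$. The following observation is essentially from~\cite{NS}.

\begin{lemma}\label{lem:cost}
Consider a $k$-realizable solver. If $\nu$ is a node in the tree of $G$ and $(G,\nu)\equiv_k(H,\mu)$, then $\mu$ is a node in the tree of $H$, with the same sequence of invariants. In particular, the number of nodes that the solver visits is at least the $k$-width of its reference leaf.
\end{lemma}
\begin{proof}
Corresponding prefixes of $\nu$ and $\mu$ are equivalent, and the entries following them have the same $k$-WL color. The first claim follows by induction on the length. Hence all sequences equivalent to a prefix of the reference leaf are nodes that survive invariant pruning, and one node from each of their orbits remains.
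\end{proof}

If color classes have size at most $c$, then no width exceeds $c^N$. At the other extreme, we call a $1$-base $(v_1,\dots,v_d)$ \emph{backtrack-free} if, for every $i$, the color class of $v_i$ in $G$ is a nontrivial orbit of the pointwise stabilizer of $v_1,\dots,v_{i-1}$. Such a base has $k$-width~$1$ for every~$k$. The selector that goes through the colors of $v_1,\dots,v_d$ in this order is $1$-realizable, and automorphism pruning reduces its tree to a path.

\section{Graph Gadgets}
Both of our constructions are described by linear constraints over~$\F$. We first explain how constraints are turned into graphs and then introduce the gadgets.

\textbf{Constraint gadgets.}
A \emph{constraint} $c$ consists of a set of variables $\var(c)$ and a subspace $V_c\le\F^{\var(c)}$ of allowed assignments. It is an \emph{equation} if $V_c$ consists of the assignments with sum zero. The graph of a system of constraints has a color class $\{(x,0),(x,1)\}$ for each variable~$x$ and a color class $\{(c,\alpha)\mid\alpha\in V_c\}$ for each constraint~$c$. The vertex $(c,\alpha)$ is adjacent to $(x,\alpha(x))$ for all $x\in\var(c)$. For equations this is the gadget of~\cite{CFI}.

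The \emph{support} of $(x,b)$ is $\{x\}$, and the support of $(c,\alpha)$ is $\var(c)$. For a sequence, $\supp(\nu)$ is the union of the supports of its entries. An assignment $\eta$ acts by the \emph{shift}
\[
\eta(x,b)=(x,b+\eta(x)),\qquad \eta(c,\alpha)=(c,\alpha+\eta|_{\var(c)}),
\]
where the second formula applies only if $\eta$ satisfies~$c$. Shifts preserve colors and adjacency. The image of a vertex determines $\eta$ on its support.

We say that a variable is \emph{fixed} by $\nu$ if color refinement separates its two vertices in $(G,\nu)$.

\begin{lemma}\label{lem:basic}
The automorphisms of the graph of a system are the shifts by its solutions. If all but one of the variables of an equation are fixed, then so is the last one. If all variables are fixed by $\nu$, then $\nu$ is a $1$-base.
\end{lemma}
\begin{proof}
Vertices of the same constraint have distinct neighborhoods. This gives the last claim. It also shows that an automorphism, which acts on the variable pairs as some shift~$\eta$, maps $(c,\alpha)$ to $(c,\alpha+\eta|_{\var(c)})$, so $\eta$ satisfies~$c$. For the second claim, a vertex of an equation is determined by its values on all but one variable. These vertices thus become singletons, and they separate the remaining pair.
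\end{proof}

\textbf{Stopping sets.}
To limit the power of $k$-WL, we use a strong form of the stopping sets of coding theory~\cite{Di}. In a system of equations, a set $U$ of variables is \emph{$k$-stopping} if every equation $c$ that meets $U$ contains a set $A_c\subseteq U$ of more than $2k$ variables, of which every other equation contains at most two. The argument below is the usual one for multipedes~\cite{GS,NS}: Duplicator moves violations out of the way.

\begin{lemma}\label{lem:stopping}
Let $G$ be the graph of a system of equations, let $U$ be $k$-stopping, and suppose $\supp(\nu)\cap U=\emptyset$.
\begin{enumerate}
\item If $\eta$ satisfies all equations that avoid $U$, then $(G,\nu)\equiv_k(G,\eta(\nu))$.
\item If $U\neq\emptyset$, then $\nu$ is not a $k$-base.
\end{enumerate}
\end{lemma}
\begin{proof}
Duplicator maintains an assignment $\xi$, initially $\eta$, with three properties. It agrees with $\eta$ on $\supp(\nu)$. It satisfies all equations that avoid $U$ or carry a pebble. Every pebbled pair has the form $(u,\xi(u))$. These properties guarantee a partial isomorphism.

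After Spoiler lifts a pair, at most $k$ pairs remain. Duplicator defines her bijection on each color class $K$ as the shift by an assignment~$\xi_K$. If $K$ belongs to a variable or to an equation satisfied by $\xi$, she sets $\xi_K=\xi$. Otherwise $K$ belongs to an equation $c$ that meets $U$ and carries no pebble. The support of each pebbled vertex contains at most two variables of $A_c$, so some $x\in A_c$ lies in none of these supports. She obtains $\xi_K$ from $\xi$ by flipping~$x$. This repairs $c$ and affects only unpebbled equations that meet~$U$. When Spoiler plays in $K$, she continues with $\xi_K$, which again has all three properties. This proves the first claim.

For the second claim, pick $x\in U$ and let $\eta$ be $1$ on $x$ and $0$ elsewhere. Then $\eta(\nu)=\nu$, and the same strategy wins from the pair $((x,0),(x,1))$.
\end{proof}

\textbf{Dead ends.}
Suppose the equations $x_j+x_j'=0$ are present for all $j$ in an index set~$S$. On the variables $\{x\}\cup\{x_j,x_j'\mid j\in S\}$ we consider two constraints:
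\[
\text{\emph{live}:}\quad x+\sum_{j\in S}(x_j+x_j')=0,
\qquad\qquad
\text{\emph{dead end}:}\quad \sum_{j\in S}(x_j+x_j')=0.
\]
The live constraint forces $x=0$, and it fixes $x$ once all $x_j$ are fixed. The dead end leaves $x$ free. As with the concealer gadgets of~\cite{ASW}, color refinement will be unable to tell the two apart until the inputs have been split.

\textbf{Lock gadgets.}
Given $k$, we set
\[
t=2k+2,\qquad Q=\F^{2t+1},\qquad r=|Q|.
\]
Let $e_1,\dots,e_{2t+1}$ be the unit vectors of~$Q$. We define two linear operators on $\F^Q$ by
\[
(Mg)(a)=\sum_{d=1}^{t}g(a+e_d),\qquad (Pg)(a)=\sum_{d=t+1}^{2t+1}g(a+e_d).
\]
When we square either operator, the mixed terms cancel in pairs. Since $t$ is even, $M^2=0$ and $P^2$ is the identity.

A \emph{lock with $f$ ports} has blocks of variables $g_0,\dots,g_f$ and $p_1,\dots,p_f$, each indexed by~$Q$. The block $g_0$ is the \emph{head}, and the $p_j$ are the \emph{ports}. The equations of the lock are
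\[
g_j(a)=(Pg_{j-1})(a),\qquad p_j(a)=(Mg_j)(a)\qquad(1\le j\le f,\ a\in Q).
\]
The size $r$ of the head does not depend on the number of ports, which will be important later.

\begin{lemma}\label{lem:lock}
Every assignment to the head extends uniquely to a solution of the lock. In this solution every variable is a nonzero linear function of the head, and $Mp_j=0$ for all~$j$. If the variables of the head are fixed, then all variables of the lock are fixed.
\end{lemma}
\begin{proof}
We have $g_j=P^jg_0$ with $P$ invertible, and $p_j(a)$ is a sum of $t$ distinct coordinates of~$g_j$. Moreover $Mp_j=M^2g_j=0$. The last claim follows from Lemma~\ref{lem:basic}, block by block.
\end{proof}

We call the set of variables occurring in one sum $(Mg)(a)$ or $(Pg)(a)$, for a block $g$, a \emph{fan}. A fan has more than $2k$ variables. \emph{Two distinct fans share at most two variables}, because $M$ and $P$ use disjoint directions and two distinct vertices of a hypercube have at most two common neighbors.

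\textbf{Expanders.}
For every $\gamma>0$ there is an even $D$ such that, for all sufficiently large $n$, one can construct in polynomial time a $D$-regular graph on $n$ vertices whose nontrivial eigenvalues have absolute value at most $\gamma D$~\cite{Alon}. By the expander mixing lemma~\cite{AC}, the number $e(A,B)$ of adjacent pairs in $A\times B$ then satisfies
\begin{equation}\label{eq:mixing}
\bigl|e(A,B)-D|A||B|/n\bigr|\le\gamma D\sqrt{|A||B|}.
\end{equation}

\section{Competitive Ratio}
We begin with solvers that see nothing but color refinement. We place no bound on the time they spend on their decisions.

\begin{theorem}\label{thm:online}
For every $1$-realizable solver and every sufficiently large $n$, there is a graph with $\Theta(n)$ vertices that has a backtrack-free base, while the search tree of the solver contains a leaf of $1$-width at least $2^{n/40}$.

This leaf can be made the first leaf by numbering the vertices suitably. If the invariant of the solver determines the $\equiv_1$-class of a node, as the quotient graph does, the leaf can also be taken to be a minimal leaf.
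\end{theorem}

The idea is to run the solver on a graph that contains only dead ends. We then turn on live constraints exactly where the solver has branched, in a way that it cannot notice.

\subsection{Dead End Graphs}
Fix a $D$-regular expander on $[n]$ with $\gamma=1/10$, and write $\Gamma(i)$ for the neighborhood of~$i$. If $|Z|\le n/10$, then \eqref{eq:mixing} gives $e(Z,Z)\le D|Z|/5$. Hence
\begin{equation}\label{eq:sparse}
\text{at least half of the elements of $Z$ have fewer than $D/2$ neighbors in $Z$.}
\end{equation}

For $Y\subseteq[n]$ we define the graph $G_Y$ by the following system. For every $i\in[n]$ there are variables $x_i,x_i'$ and the equation $x_i+x_i'=0$. For every $i$ and every $S\subseteq\Gamma(i)$ with $|S|=D/2$, there is a constraint $c_{i,S}$ on $\{x_i\}\cup\{x_j,x_j'\mid j\in S\}$. It is live if $i\in Y$ and a dead end otherwise. Its color does not depend on~$Y$.

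The graph has $\Theta(n)$ vertices, bounded degree and bounded color classes. Its automorphisms flip the pairs $x_i,x_i'$ for an arbitrary set of indices $i\notin Y$. We say that a sequence \emph{touches} $i$ if its support contains $x_i$ or~$x_i'$.

\subsection{A Backtrack-Free Base for Small Live Sets}
\begin{lemma}\label{lem:fast}
If $|Y|\le n/10$, then $G_Y$ has a backtrack-free base.
\end{lemma}
\begin{proof}
Individualize $(x_i,0)$ for all $i\notin Y$. These variables can be flipped independently, so each pair is an orbit when its turn comes. Let $Z\subseteq Y$ be the set of those $i$ for which $x_i$ is not fixed at the end. If $Z\neq\emptyset$, then by~\eqref{eq:sparse} some $i\in Z$ has a set $S$ of $D/2$ neighbors outside~$Z$. For $j\in S$ both $x_j$ and $x_j'$ are fixed, so the live constraint $c_{i,S}$ fixes~$x_i$, a contradiction. Thus all variables are fixed.
\end{proof}

\subsection{A Slow Graph for Every Solver}
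We first show that live constraints stay hidden while some of their inputs are untouched.

\begin{lemma}\label{lem:conceal}
Let $Y\subseteq T\subseteq[n]$, and suppose that every $i\in Y$ has fewer than $D/2$ neighbors in~$T$. If a sequence $\nu$ in $G_\emptyset$ touches only indices in $T$, then it is also a sequence in $G_Y$, and $(G_\emptyset,\nu)\equiv_1(G_Y,\nu)$.
\end{lemma}
\begin{proof}
The graphs differ only in the constraints $c_{i,S}$ with $i\in Y$. For these we have $S\not\subseteq T$, so $\nu$ contains none of their vertices.

Call a variable \emph{marked} if its index is in~$T$. In both graphs, split the pairs of the marked variables and keep the other pairs. Partition the vertices of each constraint according to their values on the marked variables. Every entry of $\nu$ becomes a singleton.

Consider a class $K$ within a constraint, and a variable $x$ of that constraint. Every vertex of $K$ has one neighbor in the pair of~$x$. If $x$ is marked, this neighbor is the same throughout~$K$. If $x$ is unmarked, then each vertex of the pair is adjacent to exactly half of $K$, since some involution of $K$ flips~$x$. Indeed, if the constraint contains both $x_j$ and $x_j'$, we can flip the two together. The only other case is $x=x_i$ in $c_{i,S}$. Then $i\notin T$, so the constraint is a dead end and we can flip $x_i$ alone. Both partitions are therefore equitable.

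It remains to compare the classes within $c_{i,S}$ for $i\in Y$. The sum over $S$ contains an unmarked variable. Hence every assignment to the marked variables has the same positive number of extensions in the live constraint and in the dead end. So class sizes and neighbor counts agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Take any leaf in the search tree of $G_\emptyset$. It touches every index, since flipping an untouched index would be an automorphism fixing the leaf. A single vertex touches at most $D/2+1$ indices. So the leaf has a prefix $\nu$ whose set $T$ of touched indices satisfies $n/20\le|T|\le n/10$. Let $Y$ consist of those $i\in T$ that have fewer than $D/2$ neighbors in~$T$. Then $|Y|\ge n/40$ by~\eqref{eq:sparse}, and $G_Y$ has a backtrack-free base by Lemma~\ref{lem:fast}. By Lemmas~\ref{lem:conceal} and~\ref{lem:cost}, $\nu$ is a node in the tree of~$G_Y$.

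For $I\subseteq Y$, let $\eta_I$ be the automorphism of $G_\emptyset$ that flips the indices in~$I$. The sequence $\eta_I(\nu)$ also touches exactly $T$, so Lemma~\ref{lem:conceal} gives
\[
(G_Y,\eta_I(\nu))\equiv_1(G_\emptyset,\eta_I(\nu))\cong(G_\emptyset,\nu)\equiv_1(G_Y,\nu).
\]
Every index of $Y$ is touched by $\nu$, and no automorphism of $G_Y$ flips such an index. The sequences $\eta_I(\nu)$ thus lie in distinct orbits of $\Aut(G_Y)$. Hence every leaf below $\nu$ has $1$-width at least $2^{|Y|}$.

If we give the entries of $\nu$ the smallest numbers, in order, then the first leaf lies below~$\nu$.

Finally, suppose that the invariant determines the $\equiv_1$-class, and start from a minimal leaf of~$G_\emptyset$. We claim that on each level $j\le|\nu|$ the nodes with the smallest sequence of invariants are the same in both trees. Assume this for some $j<|\nu|$. All these nodes are equivalent to the prefix of $\nu$ of length~$j$. In both graphs, their target cells therefore lie in the color class of the next entry of~$\nu$. So all their children touch only indices in~$T$. By Lemmas~\ref{lem:conceal} and~\ref{lem:cost}, these children and their invariants are the same in both trees, which proves the claim. A minimal leaf of $G_Y$ thus has a prefix equivalent to~$\nu$, and this prefix has the same ambiguity as~$\nu$.
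\end{proof}

\section{Approximation Hardness}
A selector could recognize dead ends by inspecting the graph more closely. We now show that no efficient computation is of any help in general.

\begin{theorem}\label{thm:hard}
For every $k\ge1$ there is an $\varepsilon>0$ such that it is $\cNP$-hard to distinguish, for a graph $G$ with $N$ vertices, between the following cases.
\begin{enumerate}
\item $G$ has a backtrack-free base.
\item Every $k$-base of $G$ has $k$-width at least $2^{\varepsilon N}$.
\end{enumerate}
This holds even if degrees and color class sizes are bounded by a constant depending only on $k$, and generators of $\Aut(G)$ are part of the input.
\end{theorem}

We reduce from the following problem.

\begin{problem*}[Label Cover]
We are given a graph on $[n]$ with $m$ edges and all degrees between $1$ and $\Delta$, and for each edge a nonempty set of admissible pairs from $[L]\times[L]$. The \emph{value} of the instance is the largest fraction of edges that receive an admissible pair under a labeling $[n]\to[L]$.
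\end{problem*}

For every $\delta>0$ there are constants $L$ and $\Delta$ for which it is $\cNP$-hard to distinguish value $1$ from value at most~$\delta$. This follows from the PCP theorem~\cite{ALMSS} and parallel repetition~\cite{Raz}, applied to formulas with a bounded number of occurrences (see~\cite[Section~2]{Feige}). By taking disjoint copies, we may assume that $n$ exceeds any given constant. Note that $n/2\le m\le\Delta n/2$.

The reduction gives each vertex of the instance $L$ locks, one per label, which share $r$ bits of symmetry. Opening one of these locks is free. Opening many of them means guessing bits that are already determined. Such guesses can only be checked once suitable locks have been opened elsewhere, and a low value prevents this for a long time.

\subsection{Label Cover Graphs}
Let $t$, $Q$ and $r$ be the parameters of the lock gadget for the given~$k$. We set $\delta=1/(4r^2)$ and obtain $L$ and $\Delta$ as above. By adding labels that occur in no admissible pair, we may assume $L>r$. We set $\beta=1/(24\Delta)$. From now on we call the vertices $i\in[n]$ of the instance \emph{groups}, and we call the pairs $(i,j)$ with $j\in[L]$ the \emph{labels of group~$i$}.

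\begin{lemma}\label{lem:disperser}
For some constant $D$, we can assign in polynomial time a set $E_i$ of $D$ edges to each group $i$ such that the following holds. Every edge lies in at most $2D$ of these sets. For every set $F$ of at most $m/2$ edges, fewer than $\beta n/2$ groups satisfy $E_i\subseteq F$.
\end{lemma}
\begin{proof}
Choose $\gamma>0$ with $\gamma^2<\beta/(4\Delta)$, and take a $D$-regular expander whose vertices are the $m$ edges. Place the groups on its vertices, at most two on each, and let $E_i$ be the neighborhood of the vertex of~$i$. Let $B$ be the set of vertices with no neighbor in the complement $\overline F$. By~\eqref{eq:mixing}, $|B|\le\gamma^2m^2/|\overline F|\le2\gamma^2m$. So at most $4\gamma^2m\le2\gamma^2\Delta n<\beta n/2$ groups are placed on~$B$.
\end{proof}

Choose one admissible pair for each edge in $E_i$, not necessarily consistently, and let $S$ be the set of the at most $2D$ labels that occur in these pairs. We call $\rho=(S,i)$ a \emph{rule for $i$} with \emph{body}~$S$. We include the rules arising from all such choices. Every group has at least one rule and at most $L^{2D}$ rules.

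The system contains a lock for each label $u$, whose head we denote by~$h_u$. This lock has a separate port $p_{u,\rho,j}$ for each rule $\rho$ whose body contains $u$ and each $j\in[L-1]$. For every rule $\rho=(S,i)$, every $j\in[L-1]$ and every $a\in Q$, we add the \emph{rule equation}
\begin{equation}\label{eq:rule}
h_{(i,j)}(a)+h_{(i,j+1)}(a)+\sum_{u\in S}(Mp_{u,\rho,j})(a)=0.
\end{equation}

Let $G$ be the graph of this system. Every label lies in a bounded number of bodies, so $G$ has bounded degree, bounded color classes and $N=\Theta(n)$ vertices. We choose $\varepsilon>0$, depending only on $k$, such that $\varepsilon N\le\beta n/2$.

By Lemma~\ref{lem:lock}, the sum in~\eqref{eq:rule} vanishes whenever the equations of the locks hold. \emph{The solutions are therefore obtained by choosing one vector of $\F^Q$ for each group and assigning it to all heads of that group.} In particular, generators of $\Aut(G)$ can be written down in polynomial time.

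\subsection{A Backtrack-Free Base for Instances of Value One}
\begin{lemma}\label{lem:yes}
If the instance has value $1$, then $G$ has a backtrack-free base.
\end{lemma}
\begin{proof}
Let $\sigma$ be a labeling that satisfies all edges. Individualize the vertices $(h_{(i,\sigma(i))}(a),0)$ for all $i\in[n]$ and $a\in Q$, in any order. These variables take independent values on the solution space, so each pair is an orbit when its turn comes.

By Lemma~\ref{lem:lock}, all variables in the locks of the labels $(i,\sigma(i))$ are now fixed. Every group $i$ has a rule whose body consists of such labels, so all port variables in the equations of this rule are fixed. Starting from $j=\sigma(i)$ and moving in both directions, these equations fix all heads of the group. Hence all variables are fixed.
\end{proof}

\subsection{Large Width for Instances of Small Value}
We track the progress of a solver on the level of labels. For a set $T$ of labels, the \emph{closure} $\cl(T)$ is obtained as follows. As long as some rule $(S,i)$ for a group that is not yet unlocked has its body in the current set, we \emph{unlock} $i$ and add all its labels. Groups that are never unlocked are \emph{locked}. A group is \emph{overfull} if more than $r$ of its labels lie in~$T$.

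For a sequence $\nu$, let $T(\nu)$ be the set of labels whose lock meets $\supp(\nu)$. Let $\lambda(\nu)$ be the number of groups that are both overfull and locked with respect to~$T(\nu)$. The next lemma holds for every instance, regardless of its value.

\begin{lemma}\label{lem:amb}
For every sequence $\nu$ we have $\amb_k(G,\nu)\ge2^{\lambda(\nu)}$. If $\nu$ is a $k$-base, then $\cl(T(\nu))$ contains all labels.
\end{lemma}
\begin{proof}
Let $C=\cl(T(\nu))$, and let $U$ be the set of all variables in the locks of labels outside~$C$. Then $\supp(\nu)\cap U=\emptyset$. We first show that $U$ is $k$-stopping.

Every equation that meets $U$ contains a fan inside~$U$. This is clear for the equations of a lock. If an equation of a rule $(S,i)$ meets $U$, then a label of $S$ or a label of $i$ lies outside~$C$. In the second case $i$ is locked, so again some $u\in S$ lies outside~$C$. The fan in the port of $u$ is as required. Moreover, an equation meets any block in nothing, in a single variable or in a fan, and no fan is used by two equations. So any other equation contains at most two variables of the chosen fan. Thus $U$ is $k$-stopping, and the second claim follows from Lemma~\ref{lem:stopping}.

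Now let $i$ be overfull and locked, and let $X_i$ be the part of $\supp(\nu)$ that lies in the locks of group~$i$. Let $Z_i$ be the space of assignments that satisfy the equations of these locks and vanish on all other locks. In $Z_i$ the $L$ heads are independent. More than $r$ of the locks meet $X_i$, and every variable is a nonzero linear function of its head. So the restriction of $Z_i$ to $X_i$ has dimension greater than~$r$. The restriction of the solution space to $X_i$ has dimension at most~$r$. Hence we can choose $\zeta_i\in Z_i$ that agrees with no solution on~$X_i$.

For a set $I$ of overfull locked groups, let $\zeta_I=\sum_{i\in I}\zeta_i$. This assignment satisfies the equations of all locks, so the sum in~\eqref{eq:rule} vanishes. It can therefore violate only equations of rules for groups in~$I$. These groups are locked, so the bodies of their rules are not contained in $C$, and all these equations meet~$U$. By Lemma~\ref{lem:stopping}, $(G,\zeta_I(\nu))\equiv_k(G,\nu)$.

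Suppose that an automorphism maps $\zeta_I(\nu)$ to $\zeta_J(\nu)$. By Lemma~\ref{lem:basic}, some solution then agrees with $\zeta_I+\zeta_J$ on $\supp(\nu)$. If $i$ belonged to exactly one of $I$ and $J$, this solution would agree with $\zeta_i$ on~$X_i$. So $I=J$, and we have found $2^{\lambda(\nu)}$ distinct orbits.
\end{proof}

It remains to show that, for instances of small value, overfull groups accumulate before they can be unlocked.

\begin{lemma}\label{lem:closure}
Suppose that the value is at most $\delta$, and let $T$ be a set of labels with at most $2\beta n$ overfull groups. Then fewer than $\beta n/2$ groups are unlocked, and $\cl(T)$ does not contain all labels.
\end{lemma}
\begin{proof}
Suppose that at least $\beta n/2$ groups are unlocked. Stop the computation of the closure when a set $Y$ of $\lceil\beta n/2\rceil\le\beta n$ groups has been unlocked, and let $C$ be the current set of labels. Let $F$ be the set of edges that have an admissible pair with both labels in~$C$. Every $i\in Y$ has a rule whose body lies in $C$, so $E_i\subseteq F$.

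Call a group \emph{bad} if it is overfull or belongs to~$Y$. At most $3\beta n\Delta=n/8\le m/4$ edges have a bad endpoint. Every other group has at most $r$ labels in~$C$. Choose one of them uniformly at random, and label the group arbitrarily if it has none or is bad. Each edge of $F$ without a bad endpoint is satisfied with probability at least $1/r^2$. There are thus at most $r^2\delta m=m/4$ such edges. Altogether $|F|\le m/2$, which contradicts Lemma~\ref{lem:disperser}.

Since $2\beta n+\beta n/2<n$, some group is locked and not overfull. At most $r<L$ of its labels lie in~$\cl(T)$.
\end{proof}

\begin{lemma}\label{lem:no}
If the value is at most $\delta$, then every $k$-base of $G$ has a prefix $\nu$ with $\lambda(\nu)\ge\beta n/2$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:amb} and~\ref{lem:closure}, more than $2\beta n$ groups are overfull for the whole base. Let $\nu$ be the shortest prefix with at least $\beta n$ overfull groups. The support of one vertex meets the locks of at most $2D+1$ groups, so $\nu$ has at most $\beta n+2D+1\le2\beta n$ overfull groups. By Lemma~\ref{lem:closure}, fewer than $\beta n/2$ of them are unlocked.
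\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The graph $G$ is constructed in polynomial time. If the value is $1$, it has a backtrack-free base by Lemma~\ref{lem:yes}. If the value is at most $\delta$, then by Lemmas~\ref{lem:no} and~\ref{lem:amb} every $k$-base has $k$-width at least $2^{\beta n/2}\ge2^{\varepsilon N}$.
\end{proof}

\subsection{Consequences for Solvers}
Since $\lambda$ can be computed efficiently, the reduction yields a fully exponential loss under the assumption $\cP\neq\cNP$ alone.

\begin{corollary}\label{cor:solvers}
Let $k$ and $\varepsilon$ be as in Theorem~\ref{thm:hard}. Unless $\cP=\cNP$, the following holds.
\begin{enumerate}
\item Every polynomial-time algorithm that computes $k$-bases returns a base of $k$-width at least $2^{\varepsilon N}$ on infinitely many graphs that have a backtrack-free base.
\item No $k$-realizable solver runs in polynomial time on all graphs that have a backtrack-free base.
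\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that an algorithm violates the first claim, and consider a sufficiently large label cover instance. Run the algorithm on $G$ and compute the maximum of $\lambda$ over the prefixes of its output. If the value is $1$, the output has width less than $2^{\varepsilon N}\le2^{\beta n/2}$, so this maximum is less than $\beta n/2$ by Lemma~\ref{lem:amb}. If the value is at most $\delta$, the maximum is at least $\beta n/2$ by Lemma~\ref{lem:no}. This distinguishes the two cases in polynomial time.

For the second claim, run the solver on $G$ up to its polynomial time bound. If the value is $1$, it finishes. If the value is at most $\delta$, it has to visit $2^{\varepsilon N}$ nodes by Lemma~\ref{lem:cost}, whichever reference leaf it uses.
\end{proof}

The first claim applies in particular to the first leaf of any $k$-realizable solver whose target cells can be computed in polynomial time. By Lemma~\ref{lem:cost}, a solver that uses this leaf as its reference visits $2^{\varepsilon N}$ nodes on graphs where another selector needs at most $N+1$.

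Finally, the vertex colors in both constructions are only a convenience. Add a path with one vertex for each color, joined to all vertices of that color, and with one extra vertex at its start. Attach a leaf to every path vertex, and forget the colors. Color refinement recognizes the leaves, the path and its start, so it turns all new vertices into singletons and recovers the original coloring. Automorphisms, equitable partitions and Duplicator's strategies extend by fixing the new vertices. Both theorems therefore hold for uncolored graphs of bounded degree, if backtrack-free bases are defined using the cells of color refinement in place of the color classes.

\end{document}
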